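\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Poisson}{Poisson}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\title{A Short Proof of the $1-\frac{e}{e^e}$ Impossibility Result\\
for Online Bipartite Matching Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Online Bipartite Matching with randomly arriving users is a basic model of ad
allocation. Chierichetti, Giacchini, Panconesi and Vattani~\cite{cgpv25} proved
that its competitive ratio is at most $1-\frac{e}{e^e}=0.82062\ldots$, and
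D\"utting, Feldman and Molina~\cite{dfm26} have since matched this constant when
the user distribution is known. The hard step of the upper bound is to show that
a certain random graph has an almost perfect matching.

\smallskip

We give an elementary, self-contained proof of the upper bound, for the same
instance. The hard step becomes a linear recurrence for one expectation,
obtained by adding the ads one at a time. The proof uses no limit theorem and
gives an explicit bound for every instance size.
\end{abstract}

\section{Introduction}

In Online Bipartite Matching, introduced by Karp, Vazirani and
Vazirani~\cite{kvv90}, a set of ads is given and users appear one by one. Each
user reveals the ads it is adjacent to, and the algorithm must at once assign it
to an unused one or let it go. The competitive ratio is $\E[\ALG]/\E[\OPT]$,
where $\ALG$ is the number of users that the algorithm matches and $\OPT$ is the
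size of a maximum matching.

We consider four random-arrival variants. In the hardest, an adversary picks the
graph and the users arrive in uniformly random order. In two others, the users'
neighborhoods are IID samples from a distribution that is either unknown or
known to the algorithm. The easiest is the \emph{irregular cuckoo hashing}
model, where each user draws a degree from a known distribution and then picks
that many ads uniformly at random, with replacement.

The main theorem of Chierichetti et al.~\cite{cgpv25} bounds the competitive
ratio in all four variants by $1-e^{1-e}+o(1)$. Their instance has $n$ ads, $n$
users, and degree distribution $\Pr[D=d]=\frac1{d(d-1)}$ for $d\ge2$. We reprove
the theorem by showing that, on this instance, for every $n$ and every online
algorithm,
\[
\E[\ALG]\le\left(1-e^{1-e}\right)n+1
\qquad\text{and}\qquad
\E[\OPT]\ge n-4n^{2/3}.
\]
The corresponding error terms in~\cite{cgpv25} are $O(\sqrt n)$ and $o(n)$. Our
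only probabilistic tools are Jensen's inequality and basic properties of the
Poisson distribution.

\smallskip
\noindent
{\bf Paper Organization.} Section~\ref{sec:overview} explains the idea and
compares it with earlier proofs, and Section~\ref{sec:related} gives the sources
of its ingredients. Section~\ref{sec:prelim} fixes the notation. The whole proof
is in Section~\ref{sec:impossibility}. Section~\ref{sec:conclusion} closes with
a remark on the error term.

\section{Overview}\label{sec:overview}

{\bf Our Argument.} To build a large matching, we give up $s$ ads and put them
in a set $S$. Whenever some user has exactly one edge leaving $S$, we match the
user along that edge and add the new ad to $S$. We must show that $S$ grows to
contain almost every ad.

Let the number of users be Poisson with mean $n$. Then, for this particular
degree distribution, a fixed ad outside a fixed set $S$ can be added to $S$ with
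probability \emph{exactly} $|S|/n$. Now run the process on the first $m-1$ ads
only. Its outcome is independent of the users adjacent to ad $m$, so the formula
applies to it. Since the formula is linear in $|S|$, only the expected size of
the outcome matters, and there is no concentration to prove. By symmetry, what
holds for ad $m$ holds for each of the ads $s+1,\dots,m$. This bounds the
expected outcome on $m$ ads in terms of the expected outcome on $m-1$ ads.

\smallskip

{\bf Previous Proofs.} Chierichetti et al.~\cite{cgpv25} truncate $D$, prove
that the degree sequences are concentrated, and pass to a configuration model.
There they extend Balister and Gerke's analysis~\cite{bg15} of the Karp--Sipser
algorithm~\cite{ks81}, which works on tree-like neighborhoods, and solve its
fixed-point equations. Their online bound uses tail estimates for sums of
geometric variables. We need none of these steps.

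D\"utting et al.~\cite[Section~2.4]{dfm26} recover the constant by a brief
calculation, offered as a heuristic warm-up. It describes the greedy algorithm
by its limiting differential equation, and takes the size of the maximum
matching from a general theorem of Bordenave, Lelarge and Salez~\cite{bls13} on
locally tree-like graphs. The difficulty then lies in that theorem. For the
instance at hand, the half-page proof of Lemma~\ref{lem:peeling} takes its
place.

\section{Related Work}\label{sec:related}

The bound of~\cite{cgpv25} improved on the $0.823$ of Manshadi, Oveis Gharan and
Saberi~\cite{mos12}. D\"utting et al.~\cite{dfm26} proved that it is tight for
known distributions, and that the optimal ratio for unknown distributions is
strictly smaller. The differential equation in our Section~\ref{sec:online}
appears in~\cite{dfm26}, and in integral form in~\cite{cgpv25}. Passing to a
Poisson number of users is standard; see, e.g., Huang and Shu~\cite{hs21}.

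\smallskip

The process that builds our matching comes from coding theory. The distribution
$D$ is the limit of Luby's \emph{ideal soliton distribution}~\cite{luby02},
which was designed so that the peeling decoder of an LT code releases one new
symbol per step on average. It is known that this decoder also finds a matching
(see Dietzfelbinger and Rink~\cite{dr12}): it applies the degree-one rule of
Karp and Sipser to the users. Giving up a few symbols to keep it running is
called inactivation (see, e.g.,~\cite{llb17}).

\smallskip

The closest analysis is that of Darling and Norris~\cite{dn05}, who prove a
fluid limit for the same process on Poisson random hypergraphs. It is governed
by the sign of $\beta'(x)+\ln(1-x)$, where $\beta$ is the generating function of
the edge sizes. Our identity~\eqref{eq:linear} reflects the fact that this
function vanishes identically for $D$. Maneva and Shokrollahi~\cite{ms05} apply
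this theory to LT codes, and give a recursion for the distribution of the
decoder's state. Goldschmidt and Norris~\cite{gn04} combine Poisson independence
with symmetry to study the deletion of a hyperedge. The step that we have not
seen elsewhere is the induction on the number of ads, which
turns~\eqref{eq:linear} into a recurrence for the mean alone.

\section{Preliminaries}\label{sec:prelim}

{\bf Notation.} We write $[m]=\{1,\dots,m\}$. The set of ads is $[n]$. Each user
comes with a finite list of ads, possibly with repetitions, and is adjacent to
the ads on its list. Online algorithms may be randomized, and may know $n$ and
the distribution of the lists. As in~\cite{cgpv25}, a ratio $0/0$ is read
as~$1$.

\smallskip

{\bf Poisson Variables.} A $\Poisson(\lambda)$ variable has mean and variance
$\lambda$, and is zero with probability $e^{-\lambda}$. We also use the
splitting property (see, e.g.,~\cite{kingman93}).

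\begin{fact}\label{fact:split}
Draw $N\sim\Poisson(n)$, and then $N$ independent samples from a distribution
$p$ on a countable set. The numbers of occurrences of the different values are
independent, and the number of samples in any set $T$ of values is
$\Poisson(n\cdot p(T))$.
\end{fact}

\section{Impossibility Result}\label{sec:impossibility}

\begin{definition}[The instance of~\cite{cgpv25}]\label{def:instance}
There are $n$ ads and $n$ independent users. Each user draws $D$, with
$\Pr[D=d]=\frac1{d(d-1)}$ for $d\ge2$, and then a list of $D$ independent
uniformly random ads.
\end{definition}

The generating function $f(x)=\E[x^D]=\sum_{d\ge2}\frac{x^d}{d(d-1)}$ is
increasing and convex on $[0,1]$. Differentiating term by term, and then
integrating from $f(0)=0$, we get for $0\le x<1$
\begin{equation}\label{eq:f}
f'(x)=-\ln(1-x),\qquad 1-f(x)=(1-x)\bigl(1-\ln(1-x)\bigr).
\end{equation}

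\subsection{Online Matching}\label{sec:online}

\begin{theorem}\label{thm:online}
On the instance of Definition~\ref{def:instance}, every online algorithm has
$\E[\ALG]\le(1-e^{1-e})n+1$.
\end{theorem}

\begin{proof}
Let $X_t$ be the fraction of ads matched after $t$ users, and let $x_t=\E[X_t]$.
Given the past, user $t+1$ lists only matched ads with probability $f(X_t)$, and
in that case it cannot be matched. By Jensen's inequality,
\begin{equation}\label{eq:x}
x_{t+1}-x_t\le\frac{1-\E[f(X_t)]}{n}\le\frac{1-f(x_t)}{n}.
\end{equation}
The increasing function $y(\tau)=1-e^{1-e^\tau}$ satisfies
$y'=(1-y)(1-\ln(1-y))$, which is $1-f(y)$ by~\eqref{eq:f}. Hence $y'$ is
decreasing, and the values $y_t=y(t/n)$ satisfy
\begin{equation}\label{eq:y}
y_{t+1}-y_t\ge\frac{1-f(y_{t+1})}{n}.
\end{equation}
We show by induction that $x_t\le y_t+\frac1n$, starting from $x_0=y_0=0$. If
$x_t\le y_{t+1}$, then $x_{t+1}\le x_t+\frac1n\le y_{t+1}+\frac1n$. Otherwise
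$f(x_t)\ge f(y_{t+1})$, so \eqref{eq:x} and~\eqref{eq:y} give
$x_{t+1}-y_{t+1}\le x_t-y_t\le\frac1n$. Taking $t=n$ yields
$\E[\ALG]=nx_n\le n\,y(1)+1$.
\end{proof}

\subsection{Maximum Matching}\label{sec:maximum}

A user \emph{links} a set $S\subseteq[n]$ to an ad $a\notin S$ if $a$ occurs
exactly once in its list and all the other entries lie in $S$. Fix an integer
$s$ with $1\le s\le n$.

\begin{definition}[Peeling]\label{def:peeling}
For $s\le m\le n$, peeling on $[m]$ starts from $S=[s]$. As long as some user
links $S$ to some ad $a\in[m]\setminus S$, it picks one such pair, matches the
user to $a$, and adds $a$ to $S$. The final set is denoted by $C_m$.
\end{definition}

Once a user has been matched, its whole list lies in $S$, so it is never picked
again. Thus peeling produces a matching of size $|C_m|-s$.

The set $C_m$ does not depend on the choices made. Indeed, let $C$ be the final
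set of one run, and suppose that $a$ is the first ad outside $C$ to be added in
another run. The user matched to $a$ links a subset of $C$ to $a$. It therefore
links $C$ to $a$, and the first run could not have stopped at $C$.

\smallskip

The \emph{Poisson instance} is that of Definition~\ref{def:instance} with
$N\sim\Poisson(n)$ users in place of $n$. The next lemma is proved in
Section~\ref{sec:recurrence}.

\begin{lemma}\label{lem:peeling}
In the Poisson instance, $\E\bigl[n-|C_n|\bigr]\le n(n-s)/s^2$.
\end{lemma}

\begin{theorem}\label{thm:maximum}
The instance of Definition~\ref{def:instance} has $\E[\OPT]\ge n-4n^{2/3}$.
\end{theorem}

\begin{proof}
Realize the two instances as the first $n$ and the first $N$ users of one
infinite IID sequence, independent of $N$. Peeling matches $|C_n|-s$ of the
first $N$ users, and at most $|N-n|$ of these are not among the first $n$. Since
$\E|N-n|\le\sqrt{\Var N}=\sqrt n$, Lemma~\ref{lem:peeling} gives
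\[
n-\E[\OPT]\le s+\frac{n^2}{s^2}+\sqrt n .
\]
For $s=\lceil n^{2/3}\rceil$, this is at most $2n^{2/3}+1+\sqrt n\le4n^{2/3}$.
\end{proof}

In particular, by Markov's inequality, $\OPT\ge n-n^{5/6}$ with probability
$1-o(1)$. We can now derive the main theorem of~\cite{cgpv25}, for both of the
usual notions of competitive ratio.

\begin{theorem}\label{thm:main}
On the instance of Definition~\ref{def:instance}, every online algorithm
satisfies
\[
\max\left\{\frac{\E[\ALG]}{\E[\OPT]},\ \E\left[\frac{\ALG}{\OPT}\right]\right\}
\le 1-\frac{e}{e^e}+5n^{-1/3}.
\]
Hence the optimal competitive ratio is at most $1-\frac{e}{e^e}+o(1)$ for
irregular cuckoo hashing instances, for IID users with known or unknown
distribution, and for adversarial graphs in random order.
\end{theorem}

\begin{proof}
For $0\le a\le b\le n$ we have
$\frac ab=\frac an+\frac ab\cdot\frac{n-b}{n}\le\frac an+\frac{n-b}{n}$.
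Apply this to $(\E[\ALG],\E[\OPT])$, or apply it to $(\ALG,\OPT)$ and take
expectations. By Theorems~\ref{thm:online} and~\ref{thm:maximum}, either ratio
is at most $1-e^{1-e}+\frac1n+4n^{-1/3}$.

The instance belongs to the cuckoo hashing model and to both IID models. Its
distribution is also unchanged by shuffling the users. So an algorithm with
ratio $c$ on every fixed graph in random order has ratio at least $c$ on this
instance, by averaging over the graph.
\end{proof}

\subsubsection{Adding One Ad at a Time}\label{sec:recurrence}

\begin{proof}[Proof of Lemma~\ref{lem:peeling}]
Let $u_m=\E\bigl[n-|C_m|\bigr]$, so that $u_s=n-s$. Fix $m$ with $s<m\le n$.

Consider a fixed set $S\subseteq[m-1]$, and let $x=|S|/n<1$. A single user links
$S$ to $m$ with probability
$\sum_{d\ge2}\Pr[D=d]\cdot d\cdot\frac1n\cdot x^{d-1}=f'(x)/n$.
By Fact~\ref{fact:split}, the number of such users is $\Poisson(f'(x))$, and
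so~\eqref{eq:f} gives
\begin{equation}\label{eq:linear}
\Pr[\text{no user links $S$ to $m$}]=e^{-f'(x)}=\frac{n-|S|}{n}.
\end{equation}

The event in~\eqref{eq:linear} is determined by the lists that contain $m$,
while $C_{m-1}$ is determined by the lists that do not. By
Fact~\ref{fact:split} the two are independent, so~\eqref{eq:linear} still holds
conditionally on $C_{m-1}=S$. If some user links $C_{m-1}$ to $m$, then
$m\in C_m$, because peeling on $[m]$ may begin with a complete run on $[m-1]$
and then add $m$. Therefore
\[
\Pr[m\notin C_m]\le\E\left[\frac{n-|C_{m-1}|}{n}\right]=\frac{u_{m-1}}{n}.
\]

Both the distribution of the instance and the definition of $C_m$ are symmetric
in the ads $s+1,\dots,m$. Hence each of these ads is missing from $C_m$ with the
same probability as $m$. The ads in $[s]$ are never missing, and the $n-m$ ads
outside $[m]$ always are. With $q=1-s/n$, we obtain
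\[
u_m\le(n-m)+(m-s)\cdot\frac{u_{m-1}}{n}\le(n-m)+q\cdot u_{m-1}.
\]
Unrolling this recurrence down to $u_s=n-s$ gives
\[
u_n\le\sum_{j=1}^{n-s}j\,q^j\le\frac{q}{(1-q)^2}=\frac{n(n-s)}{s^2}.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

The bound $1-\frac{e}{e^e}$ follows from two recurrences for expectations, one
over the users and one over the ads. We have not revisited the separate
extremality results of~\cite{cgpv25}.

Although Theorem~\ref{thm:main} does not need it, Lemma~\ref{lem:peeling} also
gives a smaller error term if ads are given up only when necessary. In the
Poisson instance, peel on $[n]$ starting from $\{1\}$. Whenever the process is
stuck, add the smallest missing ad to $S$ without matching it. If this ad is
$s+1$, then $S$ contains $[s]$ and is linked to no further ad, so it contains
the set $C_n$ grown from $[s]$. Thus $s+1\notin C_n$, which by symmetry and
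Lemma~\ref{lem:peeling} has probability at most $n/s^2$. The expected number of
unmatched ads is then at most
\[
1+\sum_{s\ge1}\min\{1,n/s^2\}\le1+\int_0^\infty\min\{1,n/s^2\}\,ds=1+2\sqrt n .
\]
Returning to $n$ users as before gives $\E[\OPT]\ge n-4\sqrt n$, and the error
in Theorem~\ref{thm:main} becomes $5n^{-1/2}$. This is of the same order as the
error in the algorithmic guarantee of~\cite{dfm26} for $n$ IID users with known
distribution.

\end{document}
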